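\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KC}{\mathsf{KC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\wKP}{\mathsf{wKP}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\BTW}{\mathsf{BTW}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\imp}{\rightarrow}

\begin{document}

\title[Unification of type zero in intermediate logics]{Unification of type zero in the logics of\\ Kreisel--Putnam, Medvedev and bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kreisel--Putnam logic, Medvedev's logic, and the logics of width at most $n$ and of top width at most $n$, for $n\ge 2$, have nullary unification. The same formula in two variables is a witness in all cases. The results follow from two criteria that assume neither local tabularity nor Kripke completeness. From these we also obtain the unification type of every intermediate logic of width at most two, and of every extension of the Kreisel--Putnam logic in which the weak excluded middle fails. In particular, every structurally complete intermediate logic with the disjunction property is nullary.
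\end{abstract}
\maketitle

\section{Introduction}

A \emph{unifier} of a formula in a logic is a substitution that turns the formula into a theorem. One would like to describe all the unifiers of a formula as instances of some maximally general ones, and the \emph{unification type} of the logic says how far this can be done. The type is unitary, finitary or infinitary according to how many maximally general unifiers are needed. It is \emph{nullary}, or zero, if some unifier is not an instance of any maximally general one.

The study of this invariant for intermediate logics began with Ghilardi \cite{Gh99}, who proved that intuitionistic logic is finitary and that the logic $\KC$ of the weak excluded middle is unitary. In \cite{Gh04} he gave criteria for and against finitarity, together with the first nullary examples. Dzik, Kost and Wojtylak \cite{DKW22,DKW} then characterized the finitary logics among the locally tabular ones, determined the type of many tabular logics, and described the logics all of whose extensions are unitary or finitary. They also put forward the view that most intermediate logics are nullary.

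Their characterization needs local tabularity, which several of the best known intermediate logics lack. This is so for the Kreisel--Putnam logic $\KP$ \cite{KP}, for Medvedev's logic $\ML$ of finite problems \cite{Med}, and for the logics $\BW_n$ and $\BTW_n$ of bounded width and bounded top width. To the best of our knowledge, the unification types of these logics have remained open. The case of $\ML$ is of special interest, since $\ML$ is structurally complete \cite{Pr}: all its admissible rules are derivable.

We prove that $\KP$, $\ML$, $\BW_n$ and $\BTW_n$ ($n\ge2$) are all nullary. The first two are instances of a general fact: a logic is nullary as soon as it is valid in the two-pronged fork and in the rhombus, and fails in two specific frames with five and six points. This gives an entire interval of nullary logics, and it requires no information on the infinite models of the logic. A second criterion concerns the frames called $G_2$ and $G_3$ below. Ghilardi \cite[Theorem 9]{Gh04} showed that finitarity fails when $G_3$ is a frame of the logic and $G_2$ is not; we show that every such logic is nullary. Together with the positive results of \cite{DKW}, the two criteria determine the type of all logics of width at most two, and of all extensions of $\KP$ that do not contain $\KC$.

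The proofs start from an arbitrary sufficiently general unifier $\tau$ of one fixed formula, and they generalize it strictly. We construct a second unifier, which distinguishes more kinds of maximal points than the variables of $\tau$ can record, and we merge it with $\tau$. Counting variables in this way goes back to the tabular examples of \cite{DKW22,DKW}. The merging substitution is the one used for $\KC$ and for filtering unification in \cite{Gh99,GS}. Outside $\KC$ it need not produce a unifier, and the formula and the second unifier are chosen so that it does.

The paper is organized as follows. Section \ref{sec:prelim} fixes the terminology and states the results that we quote. Section \ref{sec:test} introduces the test formula and the tools for constructing its unifiers. Section \ref{sec:main} contains the two criteria and the resulting classification. Section \ref{sec:appl} applies them to the logics mentioned above and to structurally complete logics.

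\section{Preliminaries}\label{sec:prelim}

\subsection{Intermediate logics and Esakia spaces}
By a \emph{logic} we mean a consistent superintuitionistic propositional logic; we refer to \cite{CZ,Es} for the standard facts in this subsection.

An \emph{$L$-space} is an Esakia space whose Heyting algebra of clopen upsets validates the logic $L$. An \emph{$L$-model} is an $L$-space with a valuation of the variables in clopen upsets. A formula belongs to $L$ if and only if it is true in all $L$-models. A finite $L$-space is an \emph{$L$-frame}, and $L$ \emph{omits} a finite poset if the poset is not an $L$-frame. A space is \emph{rooted} if it has a least point, and its maximal points are its \emph{leaves}. A point $w$ \emph{sees} $v$ if $w\le v$. We use the following facts without further mention.
\begin{enumerate}
\item Principal upsets of $L$-models are $L$-models, and passing to them preserves truth.
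\item Every point of a closed set lies below a maximal point of that set.
\item A finite image of an $L$-space under a continuous p-morphism is an $L$-frame. Moreover, p-morphisms that preserve the valuation preserve truth.
\item On an upset where the valuation is constant, formulas are evaluated classically.
\end{enumerate}

A logic $L$ has \emph{width at most $n$} if no rooted $L$-space contains an antichain of $n+1$ points. It has \emph{top width at most $n$} if no rooted $L$-space has $n+1$ leaves. The least logics with these properties are $\BW_n$ and $\BTW_n$, and a finite rooted poset validates them exactly when it satisfies the corresponding bound.

\subsection{Some finite frames}
The \emph{fork} $F_n$ consists of a root below $n$ leaves. For a poset $P$, we let $P^+$ be $P$ with a new greatest point. The \emph{rhombus} is $R=F_2^+$. We need three more frames, whose names we take from \cite{DKW}; see Figure \ref{frames}. In each of them the root has two immediate successors:
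\begin{itemize}
\item in $G_3$ they are the roots of a one-point frame and of a two-point chain, which are disjoint;
\item in $G_2$ they are the roots of a one-point frame and of a copy of $F_2$, which are disjoint;
\item in $C_5$ they are the roots of two copies of $F_2$ with exactly one leaf in common.
\end{itemize}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.65]
\draw (-1,1)--(0,0)--(1,1);
\foreach \p in {(-1,1),(0,0),(1,1)} \fill \p circle (2.5pt);
\node at (0,-.6) {$F_2$};
\draw (3.5,0)--(2.5,1)--(3.5,2)--(4.5,1)--(3.5,0);
\foreach \p in {(3.5,0),(2.5,1),(3.5,2),(4.5,1)} \fill \p circle (2.5pt);
\node at (3.5,-.6) {$R$};
\draw (6,1)--(7,0)--(8,1)--(8,2);
\foreach \p in {(6,1),(7,0),(8,1),(8,2)} \fill \p circle (2.5pt);
\node at (7,-.6) {$G_3$};
\draw (9.5,1)--(10.5,0)--(11.5,1);
\draw (10.8,2)--(11.5,1)--(12.2,2);
\foreach \p in {(9.5,1),(10.5,0),(11.5,1),(10.8,2),(12.2,2)} \fill \p circle (2.5pt);
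\node at (10.5,-.6) {$G_2$};
\draw (14.2,1)--(15,0)--(15.8,1);
\draw (13.4,2)--(14.2,1)--(15,2)--(15.8,1)--(16.6,2);
\foreach \p in {(14.2,1),(15,0),(15.8,1),(13.4,2),(15,2),(16.6,2)} \fill \p circle (2.5pt);
\node at (15,-.6) {$C_5$};
\end{tikzpicture}
\caption{The frames used in the paper.}\label{frames}
\end{center}
\end{figure}

Observe that $F_2$ is a p-morphic image of $G_3$, and that $R$ is a p-morphic image of both $R^+$ and $G_3^+$. Recall also that $\KC$ is axiomatized by $\neg p\vee\neg\neg p$. A logic $L$ contains $\KC$ if and only if it omits $F_2$, and in that case every rooted $L$-space has a greatest point.

\subsection{Unification}
A \emph{unifier} of a formula $A$ in $L$ is a substitution $\sigma$, defined on the variables of $A$, such that $\sigma(A)\in L$. We write $\sigma\preceq\tau$, and call $\sigma$ an \emph{instance} of $\tau$, if there is a substitution $\lambda$ with $\sigma(x)\leftrightarrow\lambda(\tau(x))\in L$ for all variables $x$ of $A$. A unifier $\tau$ is \emph{maximal} if $\tau\preceq\nu$ implies $\nu\preceq\tau$ for all unifiers $\nu$.

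\begin{definition}
A logic is \emph{nullary} if some formula has a unifier that is not an instance of a maximal unifier. A logic that is not nullary is \emph{unitary} if every unifiable formula has just one maximal unifier up to equivalence. It is \emph{finitary} if it is not unitary and every formula has only finitely many, and it is \emph{infinitary} otherwise.
\end{definition}

This is also the unification type of the corresponding variety of Heyting algebras. The following known results supply the positive half of our classification. They are not used in the proofs of nullarity.

\begin{theorem}\label{known}
Let $L$ be a logic.
\begin{enumerate}
\item \textup{(\cite{Gh99})} If $L$ is unitary, then $\KC\subseteq L$.
\item \textup{(\cite{DKW})} If $L$ omits $R$ and $G_3$, then $L$ is unitary or finitary. Moreover, $L$ contains the formula $(q\imp p)\vee(((p\imp q)\imp p)\imp p)$.
\item \textup{(\cite{DKW})} If $L$ omits $F_2$, $R^+$ and $G_3^+$, then $L$ is unitary.
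\end{enumerate}
\end{theorem}

\section{A test formula}\label{sec:test}
From now on, ``unifier'' means a unifier of the formula
$$
A \;=\; \Bigl(\bigl((x\imp y)\vee(y\imp x)\bigr)\imp (x\vee y)\Bigr)\imp (x\vee y)
$$
in a given logic $L$. We identify a substitution $\tau$ with the pair $(\tau(x),\tau(y))$.

\subsection{Critical models}
\begin{definition}
Let $\tau=(\alpha,\beta)$. A point of a model is a \emph{left point} for $\tau$ if it satisfies $\alpha$ and refutes $\beta$. It is a \emph{right point} if it satisfies $\beta$ and refutes $\alpha$. A rooted model is \emph{critical} for $\tau$ if it has a left point and a right point, and $\alpha\vee\beta$ holds at every point other than the root.
\end{definition}

By persistence, the root of a critical model refutes $\alpha\vee\beta$.

\begin{lemma}\label{critical}
For a substitution $\tau$ the following are equivalent:
\begin{enumerate}
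\item $\tau$ is a unifier;
\item no $L$-model is critical for $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=(\alpha,\beta)$, $\varphi=(\alpha\imp\beta)\vee(\beta\imp\alpha)$ and $\psi=\alpha\vee\beta$. The root of a critical model refutes $\varphi$ and $\psi$, and all the other points satisfy $\psi$. So the root satisfies $\varphi\imp\psi$ and refutes $\tau(A)$.

Conversely, if $\tau(A)\notin L$, then some point of an $L$-model satisfies $\varphi\imp\psi$ and refutes $\psi$. Above it choose a point $r$ that is maximal among those refuting $\psi$. Then $r$ still satisfies $\varphi\imp\psi$, so it refutes $\varphi$. Hence $r$ sees a left point and a right point, and the upset generated by $r$ is critical.
\end{proof}

\subsection{Sums of unifiers}
Let $\tau=(\alpha,\beta)$ and $\sigma=(\alpha',\beta')$. We rename variables so that the two pairs have none in common, we take a new variable $p$, and we define
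$$
\tau\oplus\sigma=\bigl((\neg p\wedge\alpha)\vee(\neg\neg p\wedge\alpha'),\ (\neg p\wedge\beta)\vee(\neg\neg p\wedge\beta')\bigr).
$$
Substituting $\bot$ and $\top$ for $p$ shows that $\tau\preceq\tau\oplus\sigma$ and $\sigma\preceq\tau\oplus\sigma$.

\begin{lemma}\label{split}
Let $\tau$ and $\sigma$ be unifiers, and let $W$ be an $L$-model with root $r$ that is critical for $\tau\oplus\sigma$. Let $U$ and $U'$ be the sets of points satisfying $\neg p$ and $\neg\neg p$, respectively. Then $U$ and $U'$ are nonempty clopen upsets that partition $W\setminus\{r\}$. In particular, if $\KC\subseteq L$ then $\tau\oplus\sigma$ is a unifier.
\end{lemma}
\begin{proof}
The formulas of $\tau\oplus\sigma$ have the same truth values as those of $\tau$ on $U$, and the same as those of $\sigma$ on $U'$. If $r$ were in $U$ or in $U'$, then $W$ would be critical for $\tau$ or for $\sigma$. So $r$ refutes both $\neg p$ and $\neg\neg p$. It follows that both sets are nonempty and that $\KC\not\subseteq L$. Every other point satisfies one of the two formulas of $\tau\oplus\sigma$, and hence lies in $U\cup U'$.
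\end{proof}

\begin{lemma}\label{criterion}
Let $\sigma_1,\sigma_2,\dots$ be unifiers. Suppose that for every unifier $\tau\succeq\sigma_1$:
\begin{enumerate}
\item $\tau\oplus\sigma_N$ is a unifier for all $N$;
\item $\sigma_N\not\preceq\tau$ for some $N$.
\end{enumerate}
Then $L$ is nullary.
\end{lemma}
\begin{proof}
Let $\tau\succeq\sigma_1$ be a unifier, and take $N$ as in (2). Then $\tau\oplus\sigma_N$ is a unifier above $\tau$. It is not an instance of $\tau$, because its instance $\sigma_N$ is not. So no unifier above $\sigma_1$ is maximal.
\end{proof}

\subsection{Colourings}
We work in two settings at once.
\begin{itemize}
\item In the \emph{plain} setting, $L$ is arbitrary, $q$ stands for $\bot$, and $P^\circ$ stands for $P$.
\item In the \emph{topped} setting, $\KC\subseteq L$, $q$ is a variable, and $P^\circ$ stands for $P^+$.
\end{itemize}
A \emph{tip} of a model is a point that is maximal among those refuting $q$. Thus in the plain setting the tips are the leaves. A tip satisfies $\varphi\imp q$ if and only if it refutes $\varphi$.

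\begin{definition}
A \emph{colouring} with a finite set $C$ of colours is a family of formulas $(\gamma_c)_{c\in C}$ such that, in every model, each tip satisfies exactly one $\gamma_c$. This $c$ is the \emph{colour} of the tip. We let $\col(w)$ be the set of colours of the tips above a point $w$, and we say that $w$ \emph{sees} these colours.
\end{definition}

For $S\subseteq C$ put $\delta_S=\bigwedge_{c\notin S}(\gamma_c\imp q)$. A point that satisfies $\gamma_c$ and refutes $q$ lies below a tip of colour $c$. Therefore
$$
w\models\delta_S\quad\text{if and only if}\quad\col(w)\subseteq S.
$$
In particular, $\col$ is a continuous map into the finite set of subsets of $C$. Colours can be merged by taking disjunctions of the $\gamma_c$.

Every set $C=\{c_1,\dots,c_k\}$ has a \emph{standard} colouring in new variables $z_1,\dots,z_{k-1}$, given by
$$
\gamma_{c_i}=z_i\wedge\bigwedge_{j<i}(z_j\imp q)\quad(i<k),\qquad \gamma_{c_k}=\bigwedge_{j<k}(z_j\imp q).
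$$
We call a substitution \emph{$C$-based} if its two formulas are disjunctions of formulas $\delta_S$ for the standard colouring. Their truth values at $w$ then depend only on $\col(w)$, and we call these values the \emph{value of the substitution at the set $\col(w)$}.

The next lemma extracts finite frames from possibly infinite models.

\begin{lemma}\label{images}
Consider a colouring and an $L$-model with root $r$ in which some point other than $r$ sees at least two colours.
\begin{enumerate}
\item If $r$ sees a colour $c$, and no other point sees both $c$ and a different colour, then $G_2^\circ$ is an $L$-frame.
\item If $c\ne c'$ and $r$ is the only point that sees both $c$ and $c'$, then $G_2^\circ$ or $C_5^\circ$ is an $L$-frame.
\end{enumerate}
\end{lemma}
\begin{proof}
In the topped setting the model has a greatest point. Since there are two distinct tips, this point satisfies $q$ and sees no colour. In the plain setting every point sees a colour.

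For (1), take a point other than $r$ that sees two colours. Neither of them is $c$. Call one of them $d$, and merge all the colours other than $c$ and $d$ into a single colour $d'$. The values of $\col$ are now exactly
$$
\{c,d,d'\},\quad\{d,d'\},\quad\{c\},\quad\{d\},\quad\{d'\},
$$
together with $\emptyset$ in the topped setting, and the first is taken only at $r$. Under reverse inclusion these sets form $G_2^\circ$. The map $\col$ is continuous and order preserving. It is a p-morphism, because $r$ sees every point, each point sees a tip of each of its colours, and in the topped setting each point sees the greatest one.

For (2), we are done if (1) applies to $c$ or to $c'$. Otherwise merge all the remaining colours into a single colour $d$. Then the values of $\col$ are exactly $\{c,c',d\}$, taken only at $r$, the sets $\{c,d\}$ and $\{c',d\}$, the three singletons, and $\emptyset$ in the topped setting. As before, $\col$ is a continuous p-morphism, this time onto $C_5^\circ$.
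\end{proof}

We now examine how much a generalization of a $C$-based substitution can record about the colours. We identify a classical valuation with the set of variables that it makes true.

\begin{lemma}\label{pullback}
Let $F_n^\circ$ be an $L$-frame, let $\sigma$ be $C$-based, and let $\sigma\preceq\tau$, where the formulas of $\tau$ contain $m$ variables. Then there is a map $\kappa$ from $C$ to the $2^m$ valuations of these variables and, in the topped setting, a valuation $g^\top$, with the following properties.

For a valuation $g$ in the range of $\kappa$, let $T(g)$ be the one-point model with valuation $g$ in the plain setting, and the two-point chain with $g$ below $g^\top$ in the topped setting. Then:
\begin{enumerate}
\item the value of $\tau$ at the root of $T(\kappa(c))$ is the value of $\sigma$ at $\{c\}$;
\item if $\kappa(d_1)=\dots=\kappa(d_n)=g$, then a new root can be added to $T(g)$, with a valuation contained in $g$, so that the value of $\tau$ at this root is the value of $\sigma$ at $\{d_1,\dots,d_n\}$.
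\end{enumerate}
\end{lemma}
\begin{proof}
Given colours $d_1,\dots,d_n$, define a model $\Phi(d_1,\dots,d_n)$ on $F_n^\circ$ as follows. No variable is true at the root. At the $j$-th immediate successor of the root only $z_i$ is true if $d_j=c_i$ with $i<k$, and no variable is true if $d_j=c_k$. In the topped setting all variables are true at the greatest point. The tips are then the immediate successors of the root, and their colours are $d_1,\dots,d_n$.

Let $\lambda$ witness $\sigma\preceq\tau$. Define a second model on the same frame by making each variable $v$ of $\tau$ true exactly where $\lambda(v)$ holds in $\Phi(d_1,\dots,d_n)$. Since $F_n^\circ$ is an $L$-frame, $\tau$ has at each point of the second model the value that $\sigma$ has at that point of the first.

The submodel of $\Phi(d_1,\dots,d_n)$ generated by a tip depends only on the colour $c$ of the tip. Hence so does the valuation of that tip in the second model, and we call it $\kappa(c)$. Likewise, in the topped setting, the valuation $g^\top$ of the greatest point is always the same. This gives (1). Under the hypothesis of (2), identifying the $n$ tips of the second model is a p-morphism that preserves the valuation, and its image is the required model.
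\end{proof}

\section{Nullary logics}\label{sec:main}

\subsection{Logics valid in the rhombus}
\begin{definition}
Let $n\ge2$. We say that $L$ satisfies $(S_n)$, in a given setting, if the following holds for every colouring and every rooted $L$-model: whenever the root is the only point that sees both of two distinct colours, no other point sees $n$ or more colours.
\end{definition}

\begin{lemma}\label{Sn}
\begin{enumerate}
\item If $L$ omits $G_2^\circ$ and $C_5^\circ$, then $L$ satisfies $(S_2)$.
\item If $L$ has width at most $n$, then $L$ satisfies $(S_n)$. In the plain setting it is enough that $L$ have top width at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{images}(2). For the second, the tips form an antichain, so a rooted $L$-model has at most $n$ of them. A point that sees $n$ colours therefore sees all the tips, and hence all the colours seen by the root.
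\end{proof}

\begin{theorem}\label{rhombus}
In either setting, if $F_n^\circ$ and $R^\circ$ are $L$-frames and $L$ satisfies $(S_n)$, where $n\geq 2$, then $L$ is nullary.
\end{theorem}
\begin{proof}
For $N\ge1$, let the set of colours be the grid $C=\{1,\dots,N\}^2$. A \emph{line} is a row or a column of the grid. Let $\mathcal A$ consist of all subsets of rows and of those subsets of columns that have fewer than $n$ elements. Define $\mathcal B$ in the same way, with rows and columns interchanged, and put
$$
\sigma_N=(\alpha',\beta')=\Bigl(\bigvee_{S\in\mathcal A}\delta_S,\ \bigvee_{S\in\mathcal B}\delta_S\Bigr).
$$
Both families are closed under subsets. So $\alpha'\vee\beta'$ holds at $w$ exactly when $\col(w)$ is contained in a line. Since $n\ge2$, the point $w$ is a left point exactly when $\col(w)$ consists of at least $n$ cells of one row. It is a right point exactly when $\col(w)$ consists of at least $n$ cells of one column. We verify the hypotheses of Lemma \ref{criterion}.

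\emph{Each $\sigma_N$ is a unifier.} Suppose that an $L$-model with root $r$ is critical for $\sigma_N$. Then $\col(r)$ is not contained in a line, so it contains two cells that lie on no common line. No other point sees both of them, because all other points satisfy $\alpha'\vee\beta'$. But a left point is different from $r$ and sees at least $n$ colours. This contradicts $(S_n)$.

\emph{If $\tau$ is a unifier, so is $\tau\oplus\sigma_N$.} In the topped setting this is Lemma \ref{split}. In the plain setting, suppose that an $L$-model $W$ with root $r$ is critical for $\tau\oplus\sigma_N$, and let $U,U'$ be as in Lemma \ref{split}. Consider the colouring that consists of the formulas $\gamma_c\wedge\neg\neg p$, for $c\in C$, and of the formula $\neg p$, for a new colour $\infty$. The leaves in $U'$ keep their colours, and those in $U$ get the colour $\infty$.

The root is the only point that sees both $\infty$ and the colour of a leaf in $U'$. By $(S_n)$, every point of $U'$ sees fewer than $n$ colours, and so it is neither a left nor a right point. Hence $U$ contains both a left point and a right point for $\tau$.

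Choose a leaf $\ell\in U$, and change the valuation of the variables of $\tau$ as follows: keep it on $U$, give every point of $U'$ the valuation of $\ell$, and make no variable true at $r$. This is a valuation in clopen upsets. Truth on $U$ is unchanged, and every point of $U'$ now satisfies the same formulas in these variables as $\ell$. The new model is therefore critical for $\tau$, a contradiction.

\emph{If $\tau$ is a unifier in $m$ variables and $N>(n-1)2^m$, then $\sigma_N\not\preceq\tau$.} Suppose otherwise, and take $\kappa$ from Lemma \ref{pullback}. We claim that some valuation $g$ is taken by $\kappa$ on $n$ cells of one row and also on $n$ cells of one column. If not, each valuation is taken at most $n-1$ times in every row, or at most $n-1$ times in every column. In both cases it is taken at most $(n-1)N$ times in all. Then $N^2\le(n-1)N2^m$, against the choice of $N$.

Let $\tau=(\alpha,\beta)$. By Lemma \ref{pullback}(1), both $\alpha$ and $\beta$ hold throughout $T(g)$. By Lemma \ref{pullback}(2), we can place immediately below $T(g)$ a left point for $\tau$, using the row, and a right point for $\tau$, using the column. Add these as two incomparable points, and below them add a root at which no variable is true. We obtain a model on $R^\circ$ that is critical for $\tau$. This is impossible, since $R^\circ$ is an $L$-frame.
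\end{proof}

\subsection{Logics valid in $G_3$}
\begin{theorem}\label{gthree}
In either setting, if $G_3^\circ$ is an $L$-frame and $L$ omits $G_2^\circ$, then $L$ is nullary.
\end{theorem}
\begin{proof}
For $N\ge1$, let $D=\{1,\dots,N\}$ and $C=D\cup\{*\}$, and put
$$
\sigma_N=\Bigl(\delta_D,\ \bigvee_{c\in C}\delta_{\{c\}}\Bigr).
$$
A point is a left point exactly when it sees at least two colours and does not see $*$. It is a right point exactly when it sees $*$ and no other colour. It refutes both formulas exactly when it sees $*$ and some other colour. Again we apply Lemma \ref{criterion}.

\emph{Each $\sigma_N$ is a unifier.} A critical $L$-model would satisfy the hypotheses of Lemma \ref{images}(1) with $c=*$, and then $G_2^\circ$ would be an $L$-frame.

\emph{If $\tau\succeq\sigma_1$ is a unifier, so is $\tau\oplus\sigma_N$.} By Lemma \ref{split} we may assume that the setting is plain. Suppose that an $L$-model $W$ with root $r$ is critical for $\tau\oplus\sigma_N$. Take $U$, $U'$ and the additional colour $\infty$ as in the previous proof. If a point of $U'$ saw two colours, then Lemma \ref{images}(1), with $c=\infty$, would make $G_2$ an $L$-frame. So every point of $U'$ sees exactly one colour.

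Thus $U'$ is the disjoint union of two clopen upsets: the set $U'_*$ of its points that satisfy $\delta_{\{*\}}$, and the set $U'_D$ of those that satisfy $\delta_D$. The value of $\sigma_N$ is (false, true) on $U'_*$ and (true, true) on $U'_D$. The substitution $\sigma_1$ takes these same two values on one-point models. Since $\sigma_1\preceq\tau$, there are classical valuations $g_*$ and $g_D$ under which $\tau$ takes these two values, respectively.

Change the valuation of the variables of $\tau$ to $g_*$ on $U'_*$ and to $g_D$ on $U'_D$. Keep it on $U$, and make no variable true at $r$. At every point other than $r$, the new value of $\tau$ is the old value of $\tau\oplus\sigma_N$. So the new model is critical for $\tau$, a contradiction.

\emph{If $\tau$ is a unifier in $m$ variables and $N>2^m$, then $\sigma_N\not\preceq\tau$.} Suppose otherwise. The frame $F_2^\circ$ is a p-morphic image of $G_3^\circ$, so Lemma \ref{pullback} applies with $n=2$. Two distinct colours in $D$ have the same image $g$ under $\kappa$. Both formulas of $\tau$ hold throughout $T(g)$, and we can place a left point for $\tau$ immediately below $T(g)$. The root of $T(\kappa(*))$ is a right point for $\tau$.

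Take the disjoint union of these two models, identifying their greatest points in the topped setting, and add a root at which no variable is true. The result is a model on $G_3^\circ$ that is critical for $\tau$, which is impossible.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{class}
Let $L$ be a logic that omits $G_2$ and $C_5$ and does not contain $\KC$. Then the following are equivalent:
\begin{enumerate}
\item $L$ is not nullary;
\item $L$ is finitary;
\item $L$ omits $R$ and $G_3$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{known}(1) and (2), (3) implies (2), and clearly (2) implies (1). Suppose that (3) fails; we work in the plain setting. If $G_3$ is an $L$-frame, then $L$ is nullary by Theorem \ref{gthree}. Otherwise $R$ is an $L$-frame. So is $F_2$, because $\KC\not\subseteq L$, and $L$ satisfies $(S_2)$ by Lemma \ref{Sn}(1). Hence $L$ is nullary by Theorem \ref{rhombus}.
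\end{proof}

\begin{theorem}\label{classKC}
Let $L$ be a logic that omits $G_2^+$ and $C_5^+$ and contains $\KC$. Then the following are equivalent:
\begin{enumerate}
\item $L$ is not nullary;
\item $L$ is unitary;
\item $L$ omits $R^+$ and $G_3^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{known}(3), (3) implies (2), and clearly (2) implies (1). Suppose that (3) fails; we work in the topped setting. If $G_3^+$ is an $L$-frame, we use Theorem \ref{gthree}. Otherwise $R^+$ is an $L$-frame, and hence so is $F_2^+=R$. Then $L$ is nullary by Lemma \ref{Sn}(1) and Theorem \ref{rhombus}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The logics of Kreisel--Putnam and Medvedev}
The logic $\KP$ and its weak version $\wKP$ are axiomatized over intuitionistic logic by
\begin{align*}
&(\neg a\imp b\vee c)\imp(\neg a\imp b)\vee(\neg a\imp c),\\
&(\neg a\imp \neg b\vee \neg c)\imp(\neg a\imp \neg b)\vee(\neg a\imp \neg c),
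\end{align*}
respectively. Medvedev's logic $\ML$ is the logic of the frames $M_k$, $k\ge1$, where $M_k$ consists of the nonempty subsets of $\{1,\dots,k\}$ ordered by reverse inclusion. It is well known that $\wKP\subseteq\KP\subseteq\ML$ \cite{CZ}.

\begin{lemma}\label{wkp}
The logic $\wKP$ omits $G_2$ and $C_5$.
\end{lemma}
\begin{proof}
Each of the two frames has three leaves, one of which is seen by every point that is not a leaf. Make $a$ true at such a leaf only. Make $b$ true only at the second leaf, and $c$ true only at the third. Then $\neg a$ holds exactly at the second and third leaves. So the root satisfies $\neg a\imp\neg b\vee\neg c$, but it refutes both $\neg a\imp\neg b$ and $\neg a\imp\neg c$.
\end{proof}

\begin{theorem}\label{main}
Every logic $L$ with $\wKP\subseteq L\subseteq\ML$ is nullary. In particular, the Kreisel--Putnam logic and Medvedev's logic are nullary.
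\end{theorem}
\begin{proof}
The fork $F_2$ is $M_2$. The rhombus is a p-morphic image of $M_3$: send the root to the root, the singletons to the greatest point, $\{1,2\}$ to one middle point, and the other two pairs to the other middle point. So $F_2$ and $R$ are $L$-frames. By Lemmas \ref{wkp} and \ref{Sn}(1), $L$ satisfies $(S_2)$ in the plain setting, and Theorem \ref{rhombus} applies.
\end{proof}

More generally, Lemma \ref{wkp} and Theorem \ref{class} give the following.

\begin{corollary}\label{extKP}
Let $L$ be an extension of $\wKP$ that does not contain $\KC$. Then $L$ is finitary if it omits $R$ and $G_3$, and it is nullary otherwise.
\end{corollary}

Recall that $L$ has the \emph{disjunction property} if $\varphi\vee\psi\in L$ implies $\varphi\in L$ or $\psi\in L$.

\begin{corollary}\label{DP}
Every extension of $\wKP$ with the disjunction property is nullary.
\end{corollary}
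\begin{proof}
Such a logic $L$ contains neither $\neg p$ nor $\neg\neg p$, so it does not contain $\KC$. If it were not nullary, it would omit $R$ and $G_3$, and so it would contain the disjunction in Theorem \ref{known}(2). The first disjunct is not a classical tautology, so $L$ would contain the second, which is Peirce's law. Then $L$ would be classical logic, which contains $\KC$.
\end{proof}

\subsection{Structurally complete logics}
A rule is \emph{admissible} in $L$ if every unifier of its premises unifies its conclusion. The logic $L$ is \emph{structurally complete} if all its admissible rules are derivable. Prucnal \cite{Pr} proved that the rule
$$
\neg a\imp b\vee c\ \big/\ (\neg a\imp b)\vee(\neg a\imp c)
$$
is admissible in every intermediate logic. By the deduction theorem, every structurally complete logic therefore contains $\KP$. Corollaries \ref{extKP} and \ref{DP} now yield:

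\begin{corollary}
A structurally complete logic that does not contain $\KC$ is finitary if it omits $R$ and $G_3$, and it is nullary otherwise. Every structurally complete logic with the disjunction property is nullary.
\end{corollary}

\subsection{Logics of bounded width}
\begin{theorem}\label{width}
For every $n\ge2$, the logics $\BW_n$, $\BTW_n$ and $\KC+\BW_n$ are nullary. More generally, every logic of top width at most $n$ that is valid in $F_n$ and $R$ is nullary.
\end{theorem}
\begin{proof}
The general claim follows from Lemma \ref{Sn}(2) and Theorem \ref{rhombus} in the plain setting. It covers $\BW_n$ and $\BTW_n$, because $F_n$ and $R$ have width at most $n$. For $\KC+\BW_n$ we apply the same two results in the topped setting, with the frames $F_n^+$ and $R^+$.
\end{proof}

Each of $G_2$, $C_5$, $G_2^+$ and $C_5^+$ contains an antichain of three points. So Theorems \ref{class} and \ref{classKC} together cover all logics of width at most two.

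\begin{corollary}
A logic $L$ of width at most two is:
\begin{enumerate}
\item unitary if it omits $F_2$, $R^+$ and $G_3^+$;
\item finitary if it is valid in $F_2$ and omits $R$ and $G_3$;
\item nullary in all other cases.
\end{enumerate}
\end{corollary}

\begin{example}
The Rieger--Nishimura ladder has width two, and $G_3$ is one of its principal upsets. Hence the logic of the ladder is nullary, and so is every logic of width two contained in it.
\end{example}

\section{Conclusions}
We have determined the types of $\KP$, $\ML$, $\BW_n$ and $\BTW_n$, and in each case the formula $A$ witnesses nullarity. Our arguments rest on the first few layers of a frame, counted from the leaves, and this is also their limit. They leave the following questions open.
\begin{enumerate}
\item Which extensions of $\KC$ that are valid in $G_2^+$ or in $C_5^+$ are unitary? An answer would complete the classification of the extensions of $\KP$.
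\item For $n\ge3$, which logics of width at most $n$ are nullary? Theorem \ref{rhombus} requires the fork $F_n$, or $F_n^+$, to be a frame of the logic, so it does not reach the logics in which width $n$ arises only through repeated branching.
\end{enumerate}

\end{document}
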